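# Quantum multiplication by divisors on Nakajima varieties via second-order perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Maulik and Okounkov for quantum multiplication by divisors in the equivariant cohomology of a Nakajima variety. The quiver and the generic stability condition are arbitrary. We realize the variety as a fixed component of a variety with one more framing vector, and read off the formula from the second-order perturbation of one eigenvalue of the corresponding shift operator. The Yangian and its coproduct play no part.

## 1 Introduction

### 1.1 The formula

**1.1.1** Let $Q$ be a quiver with vertex set $I$, possibly with loops and multiple edges, and let $C=2-Q-Q^T$. Fix $\theta\in\mathbb R^I$ with $\theta\cdot\alpha\ne0$ for all nonzero $\alpha\in\mathbb Z^I$. Every chamber of generic stability conditions contains such a point.

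Let $M(v,w)$ be the Nakajima variety with stability condition $\theta$ and moment map value $0$. Denote its tautological bundles by $\mathcal V_j$, $j\in I$. The group $G$ of framing and edge symmetries scales the symplectic form with weight $\hbar$. We follow the conventions of [MO] and take cohomology with complex coefficients.

**1.1.2** The *degree* of a curve is the vector $\beta=(\deg\mathcal V_j)\in\mathbb Z^I$. It determines the homology class by [MN], although we will not use this. The symbol $*$ denotes the *modified* quantum product, in which curves of degree $\beta$ in $M(v,w)$ are weighted by
$$(-1)^{\kappa\cdot\beta}q^\beta,\qquad \kappa=w-Cv .$$
Modulo $2$, the class $\sum\kappa_jc_1(\mathcal V_j)$ is the canonical theta characteristic.

A series in $q$ is required to have, for each constant $c$, finitely many terms with $\theta\cdot\beta<c$. In particular, $1-q^\alpha$ is invertible for $\alpha\neq0$.

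**1.1.3** Let $A=\mathbb C^\times$ act on $M(v,w'+w)$ by scaling the first summand of the framing with weight $u$. There are two stable envelopes $\operatorname{Stab}_\pm$, recalled in Section 3. They define the classical $r$-matrix by
$$\operatorname{Stab}_-^{-1}\operatorname{Stab}_+=1+\frac\hbar u\,\mathbf r+O(u^{-2}).$$

The Lie algebra $\mathfrak g_Q$ of [MO, Section 5.3] is the span of the matrix elements of $\mathbf r$. Its root space $\mathfrak g_\alpha$ changes $v$ by $\alpha$. Its invariant form is the one whose Casimir tensor is $\mathbf r$. For dual bases of $\mathfrak g_{\pm\alpha}$, this normalization reads
$$\mathbf r=\text{diagonal part}+\sum_{\alpha\ne0}\sum_k e^{(k)}_\alpha\otimes e^{(k)}_{-\alpha},\qquad \big[e^{(k)}_\alpha,e^{(l)}_{-\alpha}\big]=\delta_{kl}\,h_\alpha ,\tag{1}$$
where the coroot $h_\alpha$ acts on the cohomology of $M(v,w)$ by $\alpha\cdot(w-Cv)$.

**1.1.4** Our goal is a new proof of the following result. For $\lambda\in\mathbb C^I$, put $c_1(\lambda)=\sum\lambda_jc_1(\mathcal V_j)$.

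**Theorem 1** ([MO, Theorems 1.3.2 and 10.2.1]). *On $H_G^\bullet(M(v,w))$,*
$$c_1(\lambda)*{}=c_1(\lambda)\cup{}-\hbar\sum_{\theta\cdot\alpha>0}(\lambda,\alpha)\,\frac{q^\alpha}{1-q^\alpha}\sum_k e^{(k)}_\alpha e^{(k)}_{-\alpha}+\text{scalar}.$$
*The scalar is determined by $c_1(\lambda)*1=c_1(\lambda)$.*

By (1), reordering the two factors changes only the scalar. We always let the factor that lowers $v$ act first, so the sum is finite.

**1.1.5** We deduce Theorem 1 from a statement in which no Lie algebra appears. Fix $i\in I$ and set
$$Y=M(v,w),\qquad X=M(v,\delta_i+w).$$
Let $A$ scale the new framing vector. Then
$$X^A=\bigsqcup_{0\le\alpha\le v}Z_\alpha,\qquad Z_\alpha=M(\alpha,\delta_i)\times M(v-\alpha,w),\qquad Z_0=Y .$$
For an operator on the cohomology of $X^A$, the subscript $\gamma\alpha$ indicates its block from $Z_\alpha$ to $Z_\gamma$. Put
$$\mathsf M=c_1(\mathcal V_i)\cup{}+\hbar\sum_{\alpha\ne0}c_\alpha\,\mathbf r_{0\alpha}\mathbf r_{\alpha0},\qquad
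c_\alpha=\begin{cases}q^\alpha/(1-q^\alpha),&\theta\cdot\alpha>0,\\ 1/(1-q^\alpha),&\theta\cdot\alpha<0.\end{cases}\tag{2}$$

**Theorem 2.** *The operators $c_1(\mathcal V_i)*{}$ and $\mathsf M$ on $H_G^\bullet(Y)$ differ by a scalar.*

### 1.2 The idea of the proof

The action of $A$ defines a shift operator $S$, which is an operator of quantum multiplication on $X$. It is easy to compute after deforming $X$ to an affine variety. Modulo $\hbar$, it acts on the cohomology of $Z_\alpha$ by $q^\alpha$. The cohomology of $Y$ is therefore its eigenspace with eigenvalue $1$.

Now turn on $\hbar$. The familiar formula of second-order perturbation theory replaces this eigenvalue by the operator
$$K=S_{00}+\sum_{\alpha\ne0}\frac{S_{0\alpha}S_{\alpha0}}{1-q^\alpha}.\tag{3}$$
We show that the first nonscalar term of $K$ as $u\to\infty$ is $\hbar\,\mathsf M/u^2$. In the same limit, and to the order in $\hbar$ that we need, the quantum product of $X$ restricts to that of $Y$. Hence $\mathsf M$ is quantum multiplication by $\mathsf M(1)$.

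In this picture, the denominators in Theorem 1 are gaps between eigenvalues. The Casimir operators record transitions from $Y$ to $Z_\alpha$ and back.

### 1.3 Earlier work

**1.3.1** Formulas of this shape were found for Hilbert schemes of points in [OP, MOb] and for the Springer resolution in [BMO].

Maulik and Okounkov prove Theorem 1 by a uniqueness argument that involves all framings at once. They compute the Yangian coproducts of both sides and find that the difference is a primitive Steinberg operator. They then show that such an operator is a scalar, using its commutation with $R$-matrices and the generation of localized cohomology by tautological classes.

A $K$-theoretic counterpart is due to Okounkov and Smirnov [OS]. Cao, Okounkov, Zhou and Zhou [COZZ] extended the formula to symmetric quivers with potential, replacing the analysis of broken curves by a smallness argument.

**1.3.2** Much of our geometry comes from these papers. The construction of stable envelopes by specialization, and the formula for $S$, are due to Maulik and Okounkov [MO, Sections 3.7 and 9.3]. We prove both below, the second by a different argument. The operator $S$ and its compatibility with the quantum product go back to Seidel [S]. Broken curves were introduced in [OP], and the Steinberg property of quantum corrections is from [BMO].

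That shift operators link equivariant quantum cohomology to the quantum cohomology of fixed components is also a theme of Iritani's work [I1, I2].

**1.3.3** The new step is the derivation of the formula from (3), which replaces the uniqueness argument. As a result, we do not need:

- the Yangian, or the coproducts of classical and quantum multiplication;
- the commutation of Steinberg correspondences with $R$-matrices;
- doubly reduced virtual classes and the additivity of quantum corrections;
- the generation of cohomology by tautological classes;
- descendants, or equivariance along the base of the twisted space.

From [MO] we take only the material of 1.1.3, which is required to state Theorem 1. The relations (1) enter only in Section 6.4.

The other inputs are general. They are the basic geometry of quiver varieties, the axioms of virtual classes [B, BF], virtual localization [GP], and standard facts about perverse sheaves, including the decomposition theorem. The perverse sheaves are confined to Section 2.3.

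## 2 Nakajima varieties

### 2.1 Fixed points

**2.1.1** A nonempty $M(v,w)$ is smooth, connected and symplectic, of dimension $2v\cdot w-v\cdot Cv$. It is projective over the affine quotient, and $\sum\theta_jc_1(\mathcal V_j)$ is ample. See [N1, CB].

We assume $Y\ne\emptyset$ and work with a maximal torus $T\subset G$. This suffices because $H^\bullet_G(Y)\subset H^\bullet_T(Y)$. Scaling all arrows contracts the affine quotients to a point, so each $H_T^\bullet(Z_\alpha)$ is free of finite rank over $H_T^\bullet(\mathrm{pt})$; see [I1, Proposition 2.1]. In particular, $\hbar$ is not a zero divisor.

**2.1.2** The description of $X^A$ in 1.1.5 is standard [N2]. A fixed representation is graded by weights of $A$, and stability excludes summands without framing. So on $Z_\alpha$ the bundle $\mathcal V_j$ has weight $1$ with multiplicity $\alpha_j$, and its other weights are $0$.

The normal bundle to $Z_\alpha$ is therefore $N_+\oplus N_-$, with weights $\pm1$. The symplectic form gives $N_+=\hbar^{-1}\otimes N_-^\vee$. Both summands have rank
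$$n_\alpha=v_i-\alpha_i+w\cdot\alpha-\alpha\cdot C(v-\alpha).$$
Since $\alpha\cdot C\alpha$ is even,
$$n_\alpha\equiv n_0+\kappa_X\cdot\alpha \pmod 2.\tag{4}$$
On $Y$, the bundle $N_-$ is $\mathcal V_i$ with $A$-weight $-1$.

**2.1.3** Suppose a nontrivial orbit $s\mapsto s\cdot x$ tends to $Z_\alpha$ as $s\to0$ and to $Z_\gamma$ as $s\to\infty$. The resulting map $\mathbb P^1\to X$ has degree $\alpha-\gamma$. By ampleness,
$$\theta\cdot\gamma<\theta\cdot\alpha.\tag{5}$$

**2.1.4** We expand everything at $u=\infty$. By the localization theorem, restriction to $X^A$ identifies $H^\bullet_{T\times A}(X)$, after this extension of scalars, with
$$H=\bigoplus_\alpha H_\alpha,\qquad H_\alpha=H_T^\bullet(Z_\alpha)((u^{-1})).$$
The cup product on $H$ is componentwise. We write $a_0$ for the component of $a\in H$ in $H_0$. Congruences modulo powers of $\hbar$, and estimates $O(u^{-k})$, apply to each coefficient of a series in $q$.

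### 2.2 The deformation

**2.2.1** Replacing the moment map equation by $\mu=t\cdot\mathrm{id}$ gives a smooth family $\mathcal X\to\mathbb C$ with central fiber $X$. The torus $T$ acts on the base with weight $-\hbar$, and $A$ acts on it trivially. The fixed locus $\mathcal X^A$ is the union of the analogous families $\mathcal Z_\alpha$.

Let $0^!$ denote Gysin restriction to $t=0$. On classes supported over $t=0$, the self-intersection formula gives
$$0^!=\text{multiplication by }-\hbar .\tag{6}$$

**2.2.2** Functions on the affine quotient are generated by $t$, traces of closed paths, and matrix entries of paths between framing vertices [LP]. These have $A$-weights $0,\pm1$. They define an equivariant projective map
$$\pi:\mathcal X\to B=B_{-1}\oplus B_0\oplus B_1$$
to a vector space graded by $A$-weights, and $t$ is a coordinate on $B_0$.

Over $t\neq0$, the map $\pi$ is a closed embedding. Indeed, the trace of $\mu$ vanishes on any subrepresentation or quotient $V'$ without framing, so $t\dim V'=0$. For $t\ne0$ every representation is therefore simple. It is stable and has a closed orbit, so $\mathcal X$ agrees with the affine quotient there.

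In particular, all compact curves in $\mathcal X$ lie in $X$.

### 2.3 Steinberg correspondences

**2.3.1** The following bound is well known. The deformation gives a quick proof.

**Lemma 2.1.** $\dim Z_\gamma\times_BZ_\alpha\le\frac12(\dim Z_\gamma+\dim Z_\alpha)$.

*Proof.* Nearby cycles commute with proper push-forward and preserve perversity [BBD, dCM]. The family $\mathcal Z_\alpha$ is smooth over $\mathbb C$, and $\pi$ is a closed embedding for $t\ne0$. Hence $R\pi_*\mathbb C_{Z_\alpha}[\dim Z_\alpha]$ is perverse.

A compact fiber of dimension $d$ has $H^{2d}\ne0$. So the locus in $B$ over which $Z_\alpha$ has $d$-dimensional fibers has dimension at most $\dim Z_\alpha-2d$. Averaging this inequality for $\alpha$ and $\gamma$ proves the lemma. $\square$

A *Steinberg correspondence* is a linear combination of components of $Z_\gamma\times_BZ_\alpha$ that attain this bound. These correspondences act on $T$-equivariant cohomology and, by a count of dimensions, are closed under convolution. Those from $Y$ to itself form an algebra $\mathcal S$, whose action preserves cohomological degree.

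**2.3.2** The next lemma will allow us to compute with finite precision in $\hbar$.

**Lemma 2.2.** *If $D\in\mathcal S$ maps $H_T^\bullet(Y)$ into $\hbar H_T^\bullet(Y)$, then $D$ acts by zero.*

*Proof.* By [CG, Theorem 8.6.7], $\mathcal S$ is the endomorphism algebra of $R\pi_*\mathbb C_Y[\dim Y]$. This perverse sheaf is semisimple by the decomposition theorem [BBD], so $\mathcal S$ is a semisimple algebra.

The elements $D$ in question form a two-sided ideal, which is therefore generated by an idempotent $e$. The image of $e=e^k$ lies in $\hbar^kH_T^\bullet(Y)$ for every $k$. Thus $e$ acts by zero. $\square$

### 2.4 Virtual classes

For $\beta\ne0$, stable maps to $\mathcal X$ land in $X$. Deformation invariance and (6) give
$$[\overline M_{0,k}(X,\beta)]^{\rm vir}=-\hbar\,[\overline M_{0,k}(\mathcal X,\beta)]^{\rm vir}.\tag{7}$$
Consequently,
$$a*b\equiv a\cup b \pmod\hbar,\qquad a,b\in H.\tag{8}$$

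Formula (7) also holds for $Y\subset\mathcal Z_0$. The class $[\overline M_{0,2}(\mathcal Z_0,\beta)]^{\rm vir}$ has dimension $\dim Y$, and evaluation pushes it properly to $Y\times_BY$. By the divisor equation, we have on $Y$
$$c_1(\mathcal V_i)*{}=c_1(\mathcal V_i)\cup{}+\hbar\sum_\beta q^\beta D_\beta,\qquad D_\beta\in\mathcal S.\tag{9}$$

## 3 Stable envelopes

### 3.1 Definition

A polarization assigns to each $Z_\alpha$ two signs $\epsilon_\pm$ with $\epsilon_+=(-1)^{n_\alpha}\epsilon_-$. Put
$$E_\pm=\epsilon_\pm\,e(N_\mp).$$
These two classes have the same leading term in $u$, and they agree modulo $\hbar$.

The maps $\operatorname{Stab}_\pm:H^\bullet_{T\times A}(X^A)\to H^\bullet_{T\times A}(X)$ are linear over equivariant constants. They are defined by three conditions on the image of $a\in H_T^\bullet(Z_\alpha)$:

1. It is supported on the full attracting set of $Z_\alpha$ for $s^{\pm1}\to0$.
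2. Its restriction to $Z_\alpha$ is $E_\pm a$.
3. Its restriction to any other $Z_\gamma$ has degree less than $n_\gamma$ in $u$.

The full attracting set is the smallest closed union of attracting manifolds that contains $Z_\alpha$.

### 3.2 Construction

**Proposition 3.1.** *As operators on $H$,*
$$\operatorname{Stab}_\pm=E_\pm(1+\hbar\rho_\pm).$$
*The block $(\rho_\pm)_{\gamma\alpha}$ vanishes unless $\pm\,\theta\cdot(\alpha-\gamma)>0$. Each block is $u^{-1}$ times a Steinberg correspondence, up to $O(u^{-2})$.*

*Proof.* Fix $\alpha$ and let $\mathcal L_\pm$ be the closure of
$$\mathcal A_\pm=\Big\{(x,y)\in\mathcal X\times\mathcal Z_\alpha:\ \lim_{s^{\pm1}\to0}s\cdot x=y\Big\}.$$
By the Białynicki-Birula theorem, $\mathcal A_\pm$ is locally closed and is an affine bundle of rank $n_\alpha$ over $\mathcal Z_\alpha$. We have
$$\mathcal L_\pm\subset\pi^{-1}(B_0\oplus B_{\pm1})\times_{B_0}\mathcal Z_\alpha,\qquad \dim\mathcal L_\pm=\tfrac12(\dim X+\dim Z_\alpha)+1.\tag{10}$$
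In particular, $\mathcal L_\pm$ is proper over $\mathcal X$. We claim that on $Z_\alpha$
$$\operatorname{Stab}_\pm=\epsilon_\pm\,0^![\mathcal L_\pm].\tag{11}$$
By symmetry it is enough to treat the plus sign.

Let points $(x_k,y_k)\in\mathcal A_+$ converge to $(x,y)$. The half-orbits $\{s\cdot x_k:|s|\le1\}$ stay in a compact set because $\pi$ is proper. As usual, they degenerate to a broken half-orbit. Thus a chain of compact orbit closures, possibly empty, leads from $y$ to $\lim_{s\to0}s\cdot x$. This gives condition 1.

If the chain is nonempty, then $t=0$, and by (5) the chain ends on some $Z_\gamma$ with $\theta\cdot\gamma<\theta\cdot\alpha$. This gives the triangularity. It also shows that $\mathcal L_+=\mathcal A_+$ near $\mathcal Z_\alpha\times\mathcal Z_\alpha$, which gives condition 2.

For $\gamma\ne\alpha$, the refined restriction of $[\mathcal L_+]$ along $\mathcal Z_\gamma\subset\mathcal X$ is therefore a class on $Z_\gamma\times_BZ_\alpha$. Its dimension is $m+1-n_\gamma$, where $m=\frac12(\dim Z_\gamma+\dim Z_\alpha)$. Write it as $\sum u^k\xi_k$, with $\xi_k$ a $T$-equivariant class of dimension $m+1-n_\gamma+k$.

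By Lemma 2.1, $\xi_k=0$ for $k\ge n_\gamma$, and $\xi_{n_\gamma-1}$ is a Steinberg correspondence. By (6), applying $0^!$ multiplies this class by $-\hbar$. This proves condition 3. Dividing by $E_+=\pm u^{n_\gamma}+\cdots$ gives the remaining assertions. $\square$

Put $\rho=\rho_+-\rho_-$. Comparing the proposition with the definition of $\mathbf r$, we find
$$\rho_{\gamma\alpha}=\frac{\mathbf r_{\gamma\alpha}}u+O(u^{-2}),\qquad\gamma\ne\alpha.\tag{12}$$
In particular, $\mathbf r_{0\alpha}\mathbf r_{\alpha0}$ is given by an element of $\mathcal S$.

## 4 The shift operator

### 4.1 Definition

**4.1.1** Let $A$ scale $\mathbb C^2$, and form the bundle
$$\widehat X=\big((\mathbb C^2\setminus0)\times X\big)/A\longrightarrow\mathbb P^1 .$$
The group $T\times A$ acts along the fibers. Each $p\in\mathbb C^2\setminus0$ embeds $X$ as a fiber. These embeddings are equivariantly isotopic, so they all induce the same maps $\iota^*$ and $\iota_*$. We use $p=(1,0)$ and $p=(0,1)$ for the fibers over $0$ and $\infty$.

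The bundles $\mathcal V_j$ extend to $\widehat X$, so curves in $\widehat X$ have degrees $\beta\in\mathbb Z^I$. Sections are equivariant maps $\mathbb C^2\setminus0\to X$. The constant section at a point of $Z_\alpha$ has degree $\alpha$.

**4.1.2** Let $M_\beta$ be the space of genus zero stable maps to $\widehat X$ that have degree $\beta$, have degree one over $\mathbb P^1$, and have two marked points lying over $0$ and $\infty$. Its virtual class is obtained by Gysin restriction along $(0,\infty)\in\mathbb P^1\times\mathbb P^1$. It has dimension $\dim X$, since the symplectic form trivializes $\det TX$ equivariantly for $A$. Define
$$S(b)=\sum_\beta(-1)^{n_0+\kappa_X\cdot\beta}q^\beta\;\mathrm{ev}_{0*}\big(\mathrm{ev}_\infty^*b\cap[M_\beta]^{\rm vir}\big),\qquad b\in H.$$

An $A$-invariant compact connected curve in $\widehat X$ lies over a single point of $B_0$. Evaluation maps are therefore proper on $A$-fixed loci. We define the push-forward above, and the quantum product of $\widehat X$, by $A$-localization.

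### 4.2 Compatibility with the quantum product

**Lemma 4.1** (Seidel). *For $a,b\in H$ we have $S(a)*b=a*S(b)$.*

*Proof.* Let $\star_k$ be the part of the quantum product of $\widehat X$ that has degree $k$ over $\mathbb P^1$, with curves weighted by $(-1)^{\kappa_X\cdot\beta}q^\beta$. Let $f$ be the class of a fiber. Curves with $k=0$ lie in fibers, so
$$\iota^*(x\star_0y)=\iota^*x*\iota^*y,\qquad x\star_0\iota_*b=\iota_*(\iota^*x*b).$$
The divisor equation gives
$$f\star_0{}=f\cup{},\qquad S(b)=(-1)^{n_0}\iota^*(f\star_1\iota_*b).$$

Take the part of degree one in the associativity relation $x\star(f\star\iota_*b)=f\star(x\star\iota_*b)$, and apply $\iota^*$. The two terms containing $f\star_0$ vanish because $\iota^*f=0$. What remains is
$$\iota^*x*S(b)=S(\iota^*x*b).$$
Since $\widehat X^A=\mathbb P^1\times X^A$, the map $\iota^*$ is surjective after localization. Hence both sides of the lemma equal $S(a*b)$. $\square$

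### 4.3 Computation of $S$

Let $\mathbf q$ be the operator that acts on $H_\alpha$ by $q^\alpha$.

**Proposition 4.2.** $S\circ\operatorname{Stab}_-=\operatorname{Stab}_+\circ\,\mathbf q$.

*Proof.* Let $\mathcal M_\beta$ be the analog of $M_\beta$ for $\mathcal X$, so that $[M_\beta]^{\rm vir}=0^![\mathcal M_\beta]^{\rm vir}$. Fix $\alpha$ and use $\mathrm{ev}_\infty$ to form
$$P=\mathcal M_\beta\times_{\mathcal X}\mathcal L_-.$$
It carries the refined intersection $[P]^{\rm vir}$ of $[\mathcal M_\beta]^{\rm vir}$ with $[\mathcal L_-]$. This class has dimension $\dim\mathcal L_-=\dim\mathcal L_+$. Let $\phi:P\to\mathcal X\times\mathcal Z_\alpha$ record $x=\mathrm{ev}_0$ and the point $y\in\mathcal Z_\alpha$.

We will show that $\phi$ is proper, that its image is proper over $\mathcal X$, and that
$$\phi_*[P]^{\rm vir}=\delta_{\alpha\beta}\,[\mathcal L_+].\tag{13}$$
Applying $0^!$ then proves the proposition, by (4) and (11).

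*Properness.* Composing a point of $\mathcal M_\beta$ with $\pi$ contracts all components lying in fibers. The result is an equivariant map $\mathbb C^2\setminus0\to B$. Any such map has the form
$$(p_0,p_1)\mapsto b_0+p_0b_1+p_1b_1',\qquad b_0\in B_0,\quad b_1,b_1'\in B_1.$$
On $P$, the inclusion (10) forces $b_1'=0$ and $b_0=\pi(y)$. The map is therefore determined by $\pi(x)=b_0+b_1$. If $x$ stays in a compact set, then so do $y$ and the whole curve. Thus $\phi$ is proper, with image in
$$\pi^{-1}(B_0\oplus B_1)\times_{B_0}\mathcal Z_\alpha ,\tag{14}$$
which is proper over $\mathcal X$.

*The fibers $t\ne0$.* Here $\pi$ is an embedding. So a point of $P$ is exactly a section $(p_0,p_1)\mapsto p_0\cdot x$ with $(x,y)\in\mathcal A_+$. This section deforms to the constant section at $y$, so its degree is $\alpha$. Over $t\ne0$, then, $P$ is empty for $\beta\ne\alpha$, and $\phi$ is a bijection onto $\mathcal A_+$ for $\beta=\alpha$.

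We compute the multiplicity at a constant section, since every component of $\mathcal A_+$ contains one. Its normal bundle is
$$N_+\otimes\mathcal O(1)\ \oplus\ T\mathcal Z_\alpha\otimes\mathcal O\ \oplus\ N_-\otimes\mathcal O(-1),$$
which has no $H^1$. So $\mathcal M_\alpha$ is unobstructed there. The image of $d\,\mathrm{ev}_\infty$ is $N_+\oplus T\mathcal Z_\alpha$, which is transverse to $T\mathcal L_-=N_-\oplus T\mathcal Z_\alpha$. The multiplicity is therefore one, and (13) holds over $t\ne0$.

*The central fiber.* The two sides of (13) now differ by a class on the central fiber of (14). This fiber is a union of affine bundles of rank $n_\gamma$ over the varieties $Z_\gamma\times_BZ_\alpha$. By Lemma 2.1, its dimension is at most
$$\tfrac12(\dim X+\dim Z_\alpha)=\dim\mathcal L_+-1.$$
Hence the difference vanishes. $\square$

## 5 Broken curves

We regard $H_T^\bullet(Y)$ as a subspace of $H_0\subset H$ and compare the quantum products of $X$ and $Y$.

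**Proposition 5.1.** *For $a,b\in H_T^\bullet(Y)$,*
$$(a*_Xb)_0\equiv a*_Yb+O(u^{-1})\pmod{\hbar^2}.$$

*Proof.* The terms of degree zero agree, so let $\beta\ne0$. By virtual localization, the coefficient of $(-1)^{\kappa_X\cdot\beta}q^\beta$ on the left is
$$\sum_F e(N_+\oplus N_-)\;\mathrm{ev}_{3*}\big(\mathrm{ev}_1^*a\;\mathrm{ev}_2^*b\cap\xi_F\big),\qquad \xi_F=\frac{[F]^{\rm vir}}{e(N_F^{\rm vir})}.$$
Here $F$ runs over the connected components of $\overline M_{0,3}(X,\beta)^A$ on which all three marked points map to $Y$.

Call a node of an $A$-fixed map *breaking* if the map is nonconstant on both sides of it and the $A$-weights of its two branches have nonzero sum. We distinguish three kinds of components.

*(a) $F$ consists of maps $f$ to $Y$.* These components make up $\overline M_{0,3}(Y,\beta)$ with its usual virtual class, and
$$N_F^{\rm vir}=R\Gamma(f^*N_+)\oplus R\Gamma(f^*N_-).$$
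The two summands have weights $\pm1$ and, by Riemann–Roch, ranks $n_0\mp\beta_i$. Therefore
$$\frac{e(N_+\oplus N_-)}{e(N_F^{\rm vir})}=(-1)^{\beta_i}+O(u^{-1}).$$
Since $\kappa_X=\kappa_Y+\delta_i$, these components contribute the degree $\beta$ term of $a*_Yb$, up to $O(u^{-1})$.

*(b) Some map in $F$ has a breaking node.* The node determines a gluing morphism
$$g:\overline M_{0,J\cup\bullet}(X,\beta_1)\times_X\overline M_{0,J^c\cup\bullet}(X,\beta_2)\to\overline M_{0,3}(X,\beta),\qquad\beta_1,\beta_2\ne0,$$
for some $J\subset\{1,2,3\}$. It also determines a fixed component $F'$ of the source. By the splitting axiom, $g^![\overline M_{0,3}(X,\beta)]^{\rm vir}$ is the pull-back of the product of the two virtual classes along the diagonal of $X$. By (7), it is divisible by $\hbar^2$.

The line $\mathcal N$ of smoothings of the node has nonzero weight, so the node survives in all $A$-fixed deformations. Hence $g:F'\to F$ is a finite étale cover. By the excess intersection formula, the localization of $g^![\overline M_{0,3}(X,\beta)]^{\rm vir}$ at $F'$ is $c_1(\mathcal N)\cap g^*\xi_F$.

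The class $c_1(\mathcal N)$ is invertible as a series in $u^{-1}$. Thus $g^*\xi_F$ is divisible by $\hbar^2$. Pushing forward, we see that $\xi_F$ is too.

*(c) All other components.* Take any map in $F$. It does not land in $Y$, so some irreducible component of the curve covers a nontrivial orbit closure. Nodes and marked points can occur on such a component only at its two fixed points.

Suppose the map is nonconstant on the curve attached at one of these points. Since that node is not breaking, the adjacent component again covers an orbit closure, and it continues in the same direction. Repeating this argument, we see that the curve is a chain of consistently directed orbit covers, possibly with contracted curves at its two ends.

By (5), at most one end maps to $Y$. All marked points lie at that end, so $\mathrm{ev}_1=\mathrm{ev}_2=\mathrm{ev}_3$ on $F$. The contribution of $F$ is therefore $a\cup b\cup\tau$ for some $\tau\in H_0$.

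The virtual dimension is $\dim X$, so $\tau$ is homogeneous of degree zero:
$$\tau=\sum_{k\ge0}\tau_ku^{-k},\qquad\tau_k\in H_T^{2k}(Y).$$
By (7), $\tau$ is divisible by $\hbar$. This forces $\tau_0=0$, so the contribution is $O(u^{-1})$. $\square$

## 6 Quantum multiplication by divisors

### 6.1 The perturbed eigenvalue

Propositions 3.1 and 4.2 give
$$S=E_+S'E_-^{-1},\qquad S'=(1+\hbar\rho_+)\,\mathbf q\,(1+\hbar\rho_-)^{-1}.$$
In particular, $S\equiv\mathbf q\pmod\hbar$. Define the operator $K$ on $H_0$ by (3).

**Lemma 6.1.** *With $\mathsf M$ as in (2),*
$$K\equiv\Big(\frac u{u-\hbar}\Big)^{v_i}+\frac\hbar{u^2}\Big(\mathsf M+O(u^{-1})\Big)\pmod{\hbar^3}.$$

*Proof.* Modulo $\hbar^3$,
$$S'\equiv\mathbf q+\hbar(\rho_+\mathbf q-\mathbf q\rho_-)+\hbar^2(\mathbf q\rho_-^2-\rho_+\mathbf q\rho_-).$$
By the triangularity of $\rho_\pm$,
$$S'_{00}\equiv1+\hbar^2\sum_{\theta\cdot\alpha>0}q^\alpha\rho_{0\alpha}\rho_{\alpha0},\qquad
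S'_{0\alpha}S'_{\alpha0}\equiv\hbar^2\rho_{0\alpha}\rho_{\alpha0}\cdot\begin{cases}q^{2\alpha},&\theta\cdot\alpha>0,\\1,&\theta\cdot\alpha<0.\end{cases}$$
In $S_{0\alpha}S_{\alpha0}$, the middle factor $E_-^{-1}E_+$ is $1$ modulo $\hbar$ and may be dropped. Since
$$q^\alpha+\frac{q^{2\alpha}}{1-q^\alpha}=\frac{q^\alpha}{1-q^\alpha},$$
we obtain
$$K\equiv E_+\Big(1+\hbar^2\sum_{\alpha\ne0}c_\alpha\,\rho_{0\alpha}\rho_{\alpha0}\Big)E_-^{-1}\pmod{\hbar^3}.$$

Let $x_k$ be the Chern roots of $\mathcal V_i$. On $Y$ we have
$$\frac{E_+}{E_-}=\prod_k\frac{u-x_k}{u-x_k-\hbar}=\Big(\frac u{u-\hbar}\Big)^{v_i}+\frac\hbar{u^2}\Big(c_1(\mathcal V_i)+O(u^{-1})\Big).$$
The remaining term is evaluated by (12), because $E_+$ and $E_-$ have the same scalar leading term. $\square$

### 6.2 The perturbed eigenspace

**Lemma 6.2.** *For $a,b\in H_T^\bullet(Y)$,*
$$\mathsf M(a)*_Yb\equiv a*_Y\mathsf M(b)\pmod{\hbar^2}.$$

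*Proof.* Define $\Phi:H_0\to H$ and a bilinear operation on $H_0$ by
$$\Phi=1+\sum_{\alpha\ne0}\frac{S_{\alpha0}}{1-q^\alpha},\qquad a\diamond b=(\Phi a*_X\Phi b)_0 .$$
We will twice use the following consequence of (8):
$$x\in\hbar^kH\ \text{ and }\ x_0=0\quad\Longrightarrow\quad(x*_Xy)_0\in\hbar^{k+1}H_0\ \text{ for all }y\in H.\tag{15}$$

First, $\Phi a-a$ satisfies the hypothesis of (15) with $k=1$. Together with Proposition 5.1, this gives
$$a\diamond b\equiv a*_Yb+O(u^{-1})\pmod{\hbar^2},\qquad a,b\in H_T^\bullet(Y).\tag{16}$$

Second, $(S\Phi-\Phi K)a$ satisfies the hypothesis with $k=2$. Its component in $H_0$ vanishes by the definition of $K$. Its component in $H_\alpha$, $\alpha\neq0$, is congruent modulo $\hbar^2$ to
$$\Big(1+\frac{q^\alpha}{1-q^\alpha}-\frac1{1-q^\alpha}\Big)S_{\alpha0}\,a=0 .$$
Lemma 4.1, applied to $\Phi a$ and $\Phi b$, therefore gives
$$K(a)\diamond b\equiv a\diamond K(b)\pmod{\hbar^3}.$$

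Substitute Lemma 6.1 into this congruence. The scalar term cancels. Divide by $\hbar/u^2$ and take the coefficient of $u^0$, using (16). The result is the lemma. $\square$

### 6.3 Proof of Theorem 2

Elements of $\mathcal S$ preserve $H^0_T(Y)=\mathbb C$. So
$$\mathsf M(1)=c_1(\mathcal V_i)+\hbar\,\sigma(q)$$
for a scalar series $\sigma$. Lemma 6.2 with $a=1$ gives
$$c_1(\mathcal V_i)*{}\equiv\mathsf M-\hbar\,\sigma\pmod{\hbar^2}.$$

By (9) and the remark following (12), the difference of the two sides is $\hbar$ times a series with coefficients in $\mathcal S$. The congruence says that each coefficient maps $H_T^\bullet(Y)$ into $\hbar H_T^\bullet(Y)$. By Lemma 2.2, each coefficient acts by zero, so the two sides are equal. $\square$

### 6.4 Proof of Theorem 1

By linearity we may take $\lambda=\delta_i$. Let $\mathrm{vac}$ be the unit class of the point $M(0,\delta_i)$, and let $\alpha$ be a positive root. Lowering operators annihilate $\mathrm{vac}$, so (1) gives
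$$e^{(l)}_{-\alpha}e^{(k)}_\alpha\,\mathrm{vac}=-\delta_{kl}\,\alpha_i\,\mathrm{vac}.$$
Hence, on $\mathrm{vac}\otimes H^\bullet_T(Y)$,
$$\mathbf r_{0\alpha}\mathbf r_{\alpha0}=\sum_{k,l}e^{(l)}_{-\alpha}e^{(k)}_\alpha\otimes e^{(l)}_\alpha e^{(k)}_{-\alpha}=-(\lambda,\alpha)\sum_ke^{(k)}_\alpha e^{(k)}_{-\alpha}.$$

If $\theta\cdot\alpha>0$, the corresponding term of (2) is the term of Theorem 1 indexed by $\alpha$. If $\theta\cdot\alpha<0$, then
$$(\lambda,\alpha)\,c_\alpha=(\lambda,-\alpha)\,\frac{q^{-\alpha}}{1-q^{-\alpha}},$$
and we get the term indexed by $-\alpha$, with its factors ordered as in 1.1.4. Theorem 1 now follows from Theorem 2. $\square$
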